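\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\FIN}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{nwd}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cemb}{\overset{c}{\hookrightarrow}}

\title{Complemented copies of $c_{0,\J}$ in the ideals of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hru\v s\'ak, Rinc\'on-Villamizar, S\'aenz and Uzc\'ategui Aylwin characterized, by disjointly supported measures, the ideals $\I$ for which $c_{0,\I}$ is not Grothendieck, that is, contains a complemented copy of $c_0$. We extend their theorem from $c_0$ to the spaces $c_{0,\J}$. For every $\I$, and every $\J$ in a class that includes $\FIN$, $\mathcal Z$, $\nwd$, $\mathrm{conv}$, the tall summable ideals and all products $\K\times\FIN$, a complemented copy of $c_{0,\J}$ in $c_{0,\I}$ can be replaced by a lattice isometric copy that is the range of a conditional expectation. A local version holds for all pairs of ideals, and a version with finite powers holds for all analytic $P$-ideals. The unrestricted statement is false. As an application we answer both questions left open by these authors: there are $2^{\mathfrak c}$ Grothendieck spaces $c_{0,\I}$, and $\mathfrak c$ with $\I$ an $F_\sigma$ $P$-ideal, none of which is isomorphic to a complemented subspace of another.
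\end{abstract}

\maketitle

This note studies when one closed ideal of the Banach lattice $\ell_\infty$ is isomorphic to a complemented subspace of another. Given an ideal $\I$ of subsets of $\omega$, write $\I\text{-}\lim x_n=0$ if $\{n:|x_n|\ge\epsilon\}\in\I$ for all $\epsilon>0$, and put
$$c_{0,\I}=\{x\in\ell_\infty:\I\text{-}\lim x_n=0\}.$$
Rinc\'on-Villamizar and Uzc\'ategui Aylwin \cite{RU} showed that these are the closed ideals of $\ell_\infty$ containing $c_0$, and that two of them are isometric only if the ideals of sets are isomorphic.

Our starting point is the main theorem of Hru\v s\'ak, Rinc\'on-Villamizar, S\'aenz and Uzc\'ategui Aylwin \cite[Theorem 2.2]{HRSU}. It states that $c_{0,\I}$ fails the Grothendieck property exactly when there are pairwise disjoint sets $I_n\in\I$ and finitely additive probability measures $\mu_n$ such that $\mu_n(I_n)=1$ and $\mu_n(I)\to0$ for all $I\in\I$. For these spaces, failing the Grothendieck property is the same as having a complemented copy of $c_0$. So the theorem says that any such copy can be traded for the range of a conditional expectation $x\mapsto\sum_n(\int x\,d\mu_n)\chi_{I_n}$. Complemented copies of $c_0$ in the vector-valued spaces were later characterized in \cite{RRU}. We consider the general question: \emph{Does the theorem remain true when $c_0$ is replaced by $c_{0,\J}$?}

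Theorem \ref{local} shows, with no assumption on $\I$ or $\J$, that it does so on the pieces of a finite partition of any set that is null for a certain measure. From this we get our main result, Theorem \ref{main}: the answer is positive for every $\I$ whenever $\J$ has a self-similarity property shared by many of the standard ideals. The case $\J=\FIN$ is the characterization just quoted.

The paper \cite{HRSU} ends by asking for the number of isomorphism types of Grothendieck spaces $c_{0,\I}$, first for arbitrary $\I$ and then for analytic or Borel $\I$. By Corollary \ref{count} the answers are $2^{\mathfrak c}$ and $\mathfrak c$. The closest result we know is due to Gonz\'alez and Kania \cite{GK}, who found $2^{\mathfrak c}$ non-isomorphic Grothendieck subspaces of $\ell_\infty$. Those have infinite-dimensional reflexive quotients, so they are not ideals.

Without self-similarity the answer to the general question is negative, even for analytic $P$-ideals (Proposition \ref{power}). It becomes positive for these ideals once finite powers are allowed (Theorem \ref{Pideal}). For pairs of arbitrary analytic ideals we prove only that the version with powers is consistent (Theorem \ref{consistent}). It fails in ZFC if either ideal is allowed to be non-analytic (Proposition \ref{nondef}).

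\section{Preliminaries}

Ideals are on countable sets, by default $\omega$, and contain all finite sets. We allow improper ideals, so that $\I|_X=\I\cap\mathcal P(X)$ is always an ideal. Sets outside $\I$ are called \emph{positive}. We write $\I\oplus\J$ for the direct sum on the disjoint union of the base sets, and $m\I$ for the sum of $m$ copies of $\I$, an ideal on $m\times\omega$. Thus $c_{0,m\I}=(c_{0,\I})^m$. An ideal is \emph{tall} if each infinite set has an infinite subset in it. It is a \emph{$P$-ideal} if any countably many members are almost contained in a single member. Other notation for ideals is as in \cite{HRSU}.

Scalars are real, $e_n=\chi_{\{n\}}$, and $E\cemb F$ means that $E$ is isomorphic to a complemented subspace of $F$. A Banach space is \emph{Grothendieck} if weak$^*$ null sequences in its dual are weakly null. By a theorem of Cembranos \cite{Cem}, $c_{0,\I}$ is not Grothendieck if and only if $c_0\cemb c_{0,\I}$; see \cite[Section 1]{HRSU}.

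Unless called Borel, measures are bounded, finitely additive, and defined on all subsets of the base set. A measure is \emph{free} if it is non-negative and vanishes on finite sets. If $\mu\ge0$, then $B\mapsto\lim_q\mu(B\setminus q)$ is a free measure. Taking a weighted sum, we see that any countable family of non-negative measures is \emph{controlled} by a free measure $\lambda$: if $\lambda(X)=0$, then $\mu(X\setminus q)\to0$ for each $\mu$ in the family. In particular, each such $\mu$ is $\sigma$-additive on the subsets of $X$.

The first part of the next lemma is the device of Whitley \cite{Wh}.

\begin{lemma}\label{null}
Let $\lambda$ be a free measure.
\begin{enumerate}
\item Every uncountable almost disjoint (AD) family has a $\lambda$-null member.
\item A proper ideal with the Baire property has an uncountable AD family of positive sets, and hence a positive $\lambda$-null set.
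\end{enumerate}
\end{lemma}

\begin{proof}
For each $\epsilon>0$, only finitely many members of an AD family have measure above $\epsilon$. This gives (1). For (2), by \cite{Tal} there are disjoint finite sets $F_j$ such that the union of any infinitely many of them is positive. Take unions along an uncountable AD family.
\end{proof}

We also need the known paving lemma for matrices acting on $\ell_\infty$; see \cite{BHKW,BT}. We recall the proof, which goes back to K. Ball.

\begin{lemma}\label{paving}
Let $X$ be countable, $r\ge1$, and $a_{nl}\ge0$ with $\sum_{l\in X}a_{nl}\le1$ for all $n\in X$. Then $X$ can be partitioned into $r$ possibly empty sets $P$ such that $\sum_{l\in P\setminus\{n\}}a_{nl}\le3/r$ for all $n\in P$.
\end{lemma}

\begin{proof}
By compactness assume that $X$ is finite, and set the diagonal of $A=(a_{nl})$ to zero. The row vector $\pi=\sum_{k\ge0}2^{-k}\mathbf 1A^k$ is strictly positive and $\pi A\le2\pi$. So the symmetric weights $b_{nl}=\pi_na_{nl}+\pi_la_{ln}$ satisfy $\sum_lb_{nl}\le3\pi_n$. Choose the partition to minimize the total weight of the pairs lying in a common piece. Moving $n\in P$ to another piece does not lower this total, so $\pi_n\sum_{l\in P}a_{nl}\le\sum_{l\in P}b_{nl}\le3\pi_n/r$.
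\end{proof}

\section{Reproducible ideals}

We begin with the notion that takes the place of anti-Grothendieck pairs.

\begin{defi}
We write $\J\preceq\I$ if there are pairwise disjoint sets $I_n$ and probability measures $\mu_n$ with $\mu_n(I_n)=1$, indexed by the base set of $\J$, such that
\begin{enumerate}
\item[(a)] $\J\text{-}\lim\mu_n(I)=0$ for every $I\in\I$, and
\item[(b)] $\bigcup_{n\in J}I_n\in\I$ for every $J\in\J$.
\end{enumerate}
We call $(I_n),(\mu_n)$ a \emph{retracting pair}. Its \emph{associated map} is the partial function $f$ that takes the value $n$ on $I_n$.
\end{defi}

For $\J=\FIN$ this is condition (4) of \cite[Theorem 2.2]{HRSU}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\J\preceq\I$, then $c_{0,\J}$ is lattice isometric to a sublattice of $c_{0,\I}$ that is the range of a positive contractive projection.
\item The associated map satisfies $B\in\J\iff f^{-1}[B]\in\I$.
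\item The relation $\preceq$ is transitive and respects finite direct sums, and $\I|_X\preceq\I$ for every $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (b), $Sy=\sum_ny_n\chi_{I_n}$ is a lattice isometry of $c_{0,\J}$ into $c_{0,\I}$. The functions $\chi_I$, $I\in\I$, span a dense subspace of $c_{0,\I}$. So by (a), $Tx=(\int x\,d\mu_n)_n$ is a positive contraction of $c_{0,\I}$ into $c_{0,\J}$. As $TS$ is the identity, (1) and (2) follow. If $(K_k),(\nu_k)$ witness $\I\preceq\K$, then the sets $\bigcup_{k\in I_n}K_k$ and the measures $A\mapsto\int\nu_k(A)\,d\mu_n(k)$ witness $\J\preceq\K$. The rest is immediate.
\end{proof}

The next result extracts retracting pairs from arbitrary operators. Selecting large coefficients at the cost of a finite power is a familiar method for unconditional bases; see \cite{CK}. Here the operators are not determined by their matrices, and a free measure accounts for the difference.

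\begin{theorem}\label{local}
Let $\I,\J$ be any ideals, and let $S:c_{0,\J}\to c_{0,\I}$ and $T:c_{0,\I}\to c_{0,\J}$ be bounded operators with $\inf_n|(TSe_n)(n)|>0$. There are $r\ge1$ and a free measure $\lambda$ such that every $\lambda$-null set can be partitioned into $r$ sets $P$ with $\J|_P\preceq\I$.

If $\I$ is analytic and each functional $x\mapsto(Tx)(n)$ is given by an element of $\ell_1$, then one can take $\lambda=0$.
\end{theorem}

\begin{proof}
Assume $\|S\|,\|T\|\le1$, and fix $\delta>0$ with $|(TSe_n)(n)|\ge2\delta$ for all $n$. By the Hahn--Banach theorem there are measures $\sigma_k,\tau_n$ of norm at most one with
$$(Sy)(k)=\int y\,d\sigma_k,\qquad(Tx)(n)=\int x\,d\tau_n.$$
Put $u_n=Se_n$ and $A_n=\{k:|u_n(k)|\ge\delta\}$. From $2\delta\le|\int u_n\,d\tau_n|\le\delta+|\tau_n|(A_n)$ we get $|\tau_n|(A_n)\ge\delta$. For $B\subseteq\omega$ define
$$h_B(k)=\sum_{l\in B}|u_l(k)|,\qquad\rho_n(B)=\int h_B\,d|\tau_n|.$$
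Since $u_l(k)=\sigma_k(\{l\})$, we have $h_B\le1$. So $\rho_n$ is a non-negative measure of norm at most one. Let $\lambda_1$ control the measures $\rho_n$, and let $\lambda_2$ control the measures $|\sigma_k|$. Fix $r\ge12/\delta^2$.

Let $X$ be $\lambda_1$-null. Each $\rho_n$ is $\sigma$-additive on $X$, so Lemma \ref{paving}, with $a_{nl}=\rho_n(\{l\})$, partitions $X$ into $r$ sets $P$ such that $\rho_n(P\setminus\{n\})\le\delta^2/4$ for $n\in P$. Fix such a $P$, and for $n\in P$ put
$$I_n=\{k\in A_n:h_{P\setminus\{n\}}(k)<\delta/2\}.$$
These sets are pairwise disjoint, since a point of $I_n$ lies in no $A_l$ with $l\in P\setminus\{n\}$. Markov's inequality gives $|\tau_n|(A_n\setminus I_n)\le\delta/2$, so $|\tau_n|(I_n)\ge\delta/2$. Let
$$\mu_n(A)=\frac{|\tau_n|(A\cap I_n)}{|\tau_n|(I_n)}.$$

\textbf{Claim 1.} The measures $(\mu_n)_{n\in P}$ satisfy (a) for $\J|_P$ and $\I$.

Fix $I\in\I$ and $\epsilon>0$. It suffices to show that $B=\{n\in P:|\tau_n|(I\cap I_n)>2\epsilon\}$ is in $\J$. For $n\in B$ choose $C_n\subseteq I\cap I_n$ with $|\tau_n(C_n)|>\epsilon$. Use Lemma \ref{paving} again to partition $B$ into finitely many sets $Q$ with $\rho_n(Q\setminus\{n\})\le\epsilon\delta/2$ for $n\in Q$. Given $Q$, let $C=\bigcup_{l\in Q}C_l\subseteq I$. For $n\in Q$ we have $h_{Q\setminus\{n\}}\ge\delta$ on $C\setminus C_n$, and hence
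$$|(T\chi_C)(n)|\ge|\tau_n(C_n)|-|\tau_n|(C\setminus C_n)>\epsilon-\frac{\rho_n(Q\setminus\{n\})}{\delta}\ge\frac\epsilon2.$$
As $T\chi_C\in c_{0,\J}$, each $Q$ is in $\J$, and so is $B$.

\smallskip
\textbf{Claim 2.} If $B\in\J|_P$ is $\lambda_2$-null, then $\bigcup_{n\in B}I_n\in\I$.

By the choice of $\lambda_2$, $(S\chi_B)(k)=\sum_{l\in B}u_l(k)$ for every $k$. If $n\in B$ and $k\in I_n$, this sum has absolute value at least $|u_n(k)|-h_{P\setminus\{n\}}(k)>\delta/2$. The claim follows because $S\chi_B\in c_{0,\I}$.

\smallskip
The two claims prove the first assertion, with $\lambda=\lambda_1+\lambda_2$.

Under the additional assumptions choose $\tau_n\in\ell_1$. Then each $\rho_n$ is $\sigma$-additive, so we may take $\lambda_1=0$ and $X=\omega$. It remains to check (b). For $J\in\J|_P$, the family $\{B\subseteq J:\bigcup_{n\in B}I_n\in\I\}$ contains all $\lambda_2$-null subsets of $J$ by Claim 2, and it is an analytic ideal. By Lemma \ref{null} it contains $J$.
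\end{proof}

A second null set allows us to remove finite multiplicities. The rounding step in the proof is borrowed from Shmoys and Tardos \cite{ST}.

\begin{lemma}\label{division}
If $m^2\J\preceq m\I$, there is a free measure $\lambda$ such that $\J|_X\preceq\I$ for every $\lambda$-null $X$.
\end{lemma}

\begin{proof}
Project a retracting pair from $m\times\omega$ to $\omega$. This gives sets $A_{i,n}$ and probability measures $\nu_{i,n}$ with $\nu_{i,n}(A_{i,n})=1$, for $i<m^2$ and $n\in\omega$. Each point lies in at most $m$ of these sets. Put $A_n=\bigcup_iA_{i,n}$ and $\nu_n=\sum_i\nu_{i,n}$. The measures $\nu_n$ satisfy (a) and the sets $A_n$ satisfy (b). Let $\lambda$ control the measures
$$\theta_n(B)=\int\sum_{l\in B}\chi_{A_l}\,d\nu_n,$$
and let $X$ be $\lambda$-null. It is enough to find pairwise disjoint $I_n\subseteq A_n$, $n\in X$, with $\nu_n(I_n)\ge1$. Indeed, these sets and the normalized restrictions of the $\nu_n$ then form a retracting pair.

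Call two points equivalent if they belong to the same sets $A_{i,l}$ with $l\in X$, and call the equivalence classes cells. If $n\in X$ and a cell $C$ has $\nu_{i,n}(C)>0$, then $C\subseteq A_{i,n}$. Hence $\nu_n(C)\le m$ for $n\in X$, and $\nu_n(C)>0$ for at most $m$ values of $n\in X$. The complement of $\bigcup_{l\in X\setminus q}A_l$ is a finite union of cells, and its $\nu_n$-measure is at least $m^2-\theta_n(X\setminus q)$. Letting $q\to\infty$ gives $\sum_C\nu_n(C)=m^2$.

For each $n\in X$, list the cells of positive $\nu_n$-measure so that their measures are $w_1\ge w_2\ge\cdots$, with $w_j=0$ past the end of the list. Cut the list into consecutive groups of $m$ cells, discarding an incomplete last group. Consider the groups for all $n\in X$ together. Every group has $m$ cells and every cell is in at most $m$ groups. By Hall's marriage theorem for families of finite sets, the groups have distinct representatives. Let $I_n$ be the union of the representatives of the groups of $n$. Then
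\[
\nu_n(I_n)\ge\sum_{s\ge1}w_{sm}\ge\frac1m\sum_{j\ge m}w_j\ge\frac{m^2-(m-1)m}{m}=1.\qedhere
\]
\end{proof}

\begin{defi}
An ideal $\J$ is \emph{reproducible} if there is an uncountable AD family of sets $X$ with $\J\preceq\J|_X$.
\end{defi}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\I$ be any ideal and let $\J$ be reproducible. The following are equivalent:
\begin{enumerate}
\item $c_{0,\J}\cemb c_{0,\I}$.
\item $c_{0,\J}\cemb(c_{0,\I})^m$ for some $m$.
\item Some operator $R$ on $c_{0,\J}$ with $\inf_n|(Re_n)(n)|>0$ factors through $(c_{0,\I})^m$ for some $m$.
\item $\J\preceq\I$.
\item $c_{0,\J}$ is lattice isometric to a sublattice of $c_{0,\I}$ that is the range of a positive contractive projection.
\end{enumerate}
\end{theorem}

\begin{proof}
$(4)\to(5)$ is Lemma \ref{basic}, and $(5)\to(1)\to(2)\to(3)$ are trivial.

$(3)\to(4)$. Let $\mathcal A$ be an AD family witnessing that $\J$ is reproducible. We first check that $p\J\preceq\J$ for all $p$. An ideal on an infinite set is isomorphic to its restriction to any cofinite set. To see this, take an infinite set $Y$ containing the removed points on which the ideal is either $\mathcal P(Y)$ or $[Y]^{<\omega}$, and use a bijection that moves only points of $Y$. So, by removing finitely many points from $p$ members of $\mathcal A$, we get disjoint sets $X_1,\dots,X_p$ with $\J\preceq\J|_{X_i}$. Thus $p\J\preceq\J$.

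Apply Theorem \ref{local} to $m\I$ and $\J$. By Lemma \ref{null} some $X\in\mathcal A$ is null for the resulting measure, so $\J\preceq\J|_X\preceq rm\I$. Therefore $(rm)^2\J\preceq rm\I$. Take $X'\in\mathcal A$ null for the measure given by Lemma \ref{division}. Then $\J\preceq\J|_{X'}\preceq\I$.
\end{proof}

\begin{proposition}\label{examples}
The following ideals are reproducible: $\FIN$, $\nwd$, the density zero ideal $\mathcal Z$, the tall summable ideals, $\mathrm{conv}$, $\varnothing\times\FIN$, and the products $\K\times\FIN$ and $\K\times\varnothing$ for every ideal $\K$.
\end{proposition}

\begin{proof}
For the first four, by Lemma \ref{null} it suffices to show that $\J\preceq\J|_X$ for all positive $X$. This is clear for $\FIN$. If $X\subseteq\mathbb Q$ is dense in an open interval $U$, then $\nwd|_{X\cap U}$ is isomorphic to $\nwd$.

Regard $\mathcal Z$ as an ideal on the positive integers, and let $Q_i=[2^i,2^{i+1})$. Given $X\notin\mathcal Z$, there are $s$ and $s\le l_0<l_1<\cdots$ with $|X\cap Q_{l_i}|\ge2^{l_i-s}$. Divide $2^{l_i-s}$ points of $X\cap Q_{l_i}$ into sets $I_n$, $n\in Q_i$, of equal size, and let $\mu_n$ be uniform on $I_n$. Condition (b) is clear. Condition (a) holds because the mean of $\mu_n(I)$ over $n\in Q_i$ is at most $2^{s-l_i}|I\cap Q_{l_i}|$.

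For a summable ideal with positive weights $w(n)\to0$, choose disjoint finite $I_n\subseteq X$ with $w(n)\le w(I_n)\le2w(n)$. Let $\mu_n$ be the normalized restriction of $w$ to $I_n$. Again (b) is clear, and (a) follows from $\sum_nw(n)\mu_n(I)\le w(I)$.

The ideal $\mathrm{conv}$ is generated by the convergent sequences in $\{q_n:n\in\omega\}=\mathbb Q\cap[0,1]$. If $X$ is dense, an injection $q_n\mapsto x_n\in X$ with $|q_n-x_n|\to0$ is an isomorphism onto a restriction of $\mathrm{conv}|_X$. Unions of disjoint finite $2^{-j}$-nets give an uncountable AD family of dense sets.

In the products, membership depends only on the cardinalities of the vertical sections. So each is isomorphic to its restriction to $\{(n,k):k\in N,\ k\ge n\}$, for any infinite $N$. Let $N$ range over an uncountable AD family.
\end{proof}

\begin{corollary}
If $\J$ is proper and reproducible and $c_{0,\J}\cemb c_{0,\I}$, then $\J$ is Rudin--Keisler below a restriction of $\I$ to a positive set. In particular, $\J$ is a continuous preimage of $\I$, and so belongs to every Borel class to which $\I$ belongs.
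\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{basic}(2).
\end{proof}

\section{Grothendieck ideals}

We now use Theorem \ref{local} to tell Grothendieck spaces apart. The construction combines the hitting numbers behind the ideal $\HH$ of \cite{HRSU} with a logarithmic scale, as in the ideals of Louveau and Veli\v ckovi\'c \cite{LV}.

Choose recursively integers $0<M_0<M_1<\cdots$ so that, writing $E_n$ for the family of all $M_n$-element subsets of $2M_n$ and $k_n=1+\sum_{l<n}|E_l|$, we have
$$\log(1+k_n)\le2^{-n}\log(M_n+2).$$
We call the sets $E_n$ blocks, and put $E(N)=\bigcup_{n\in N}E_n$ and $E=E(\omega)$. For $A\subseteq E$, let $H_n(A)$ be the least size of a set meeting every member of $A\cap E_n$, and let
$$\varphi_n(A)=\frac{\log(1+H_n(A))}{\log(M_n+2)}.$$
Each $\varphi_n$ is a submeasure with $\varphi_n(E_n)=1$, and the following hold.
\begin{enumerate}
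\item[(P1)] If $H_n(A)\le k_n$, in particular if $|A\cap E_n|\le k_n$, then $\varphi_n(A)\le2^{-n}$.
\item[(P2)] If $A\cap E_n$ is covered by at most $k_n$ sets $A_j$, then $\varphi_n(A)\le\max_j\varphi_n(A_j)+2^{-n}$.
\item[(P3)] For every non-negative measure $\mu$ on $E_n$ there is $G\subseteq E_n$ with $\varphi_n(G)\le2^{-n}$ and $\mu(G)\ge\mu(E_n)/2$.
\end{enumerate}
For (P2), note that $1+H_n(A)\le k_n(1+\max_jH_n(A_j))$. For (P3), average the measures of the sets $\{a\in E_n:x\in a\}$ over $x<2M_n$.

For infinite $N\subseteq\omega$ define
$$\HH_N=\Big\{A\subseteq E:\sum_{n\in N}\varphi_n(A)<\infty\Big\}.$$
This is a proper tall $F_\sigma$ $P$-ideal. Enumerate $2^{<\omega}$ as $(t_n)_{n\in\omega}$, and let $N_z=\{n:t_n\subseteq z\}$ for $z\in2^\omega$. For nonempty $Z\subseteq2^\omega$ put
$$\G_Z=\bigcap_{z\in Z}\HH_{N_z}.$$
Note that $\HH_\omega\subseteq\G_Z$. The two ideals agree on $E(N_z)$ for $z\in Z$, because the sets $N_z$ are almost disjoint.

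\begin{lemma}\label{blocks}
Let $g$ be a partial function from $E$ to $E$ such that $g^{-1}[B]\in\HH_N$ for all $B\in\HH_\omega$. Then the set of $a\in\dom g$ for which $a$ and $g(a)$ lie in different blocks belongs to $\HH_N$.
\end{lemma}

\begin{proof}
Let $U$ be the set of points sent to a later block, and $V$ the set of points sent to an earlier one. Since $|g[U]\cap E_n|\le k_n$, we have $g[U]\in\HH_\omega$ by (P1). So $U\in\HH_N$.

The set $V\cap E_n$ is covered by at most $k_n$ fibers of $g$. By (P2) there is $b_n\in E$ such that $\alpha_n=\varphi_n(g^{-1}\{b_n\})\ge\varphi_n(V)-2^{-n}$. For $B\subseteq E$ let
$$w(B)=\sum\{\alpha_n:n\in N,\ b_n\in B\}\le\sum_{n\in N}\varphi_n(g^{-1}[B]).$$
Then $w$ is $\sigma$-additive and is finite on $\HH_\omega$, in particular on each block. Applying (P3) in every block gives $B\in\HH_\omega$ with $w(B)\ge w(E)/2$. Hence $\sum_{n\in N}\alpha_n=w(E)<\infty$, and $V\in\HH_N$.
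\end{proof}

\begin{theorem}\label{family}
Let $Z,W\subseteq2^\omega$ be nonempty.
\begin{enumerate}
\item $c_{0,\G_Z}$ is a Grothendieck space.
\item If $c_{0,\G_Z}\cemb c_{0,\G_W}$, then $Z\subseteq W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose not. Then $\FIN\preceq\G_Z$, so there are $I_j\in\G_Z$ and probability measures $\mu_j$ such that $\mu_j(I_j)=1$ and $\mu_j(A)\to0$ for all $A\in\G_Z$.

\smallskip
\textbf{Claim.} $\mu_j(F_j)\to0$ for every sequence of finite sets $F_j$.

Otherwise, since $\lim_j\mu_j(E_n)=0$ for each $n$, there are $\epsilon>0$, indices $j_0<j_1<\cdots$ and disjoint finite sets $L_i\subseteq\omega$ with $\mu_{j_i}(E(L_i))>\epsilon$. Apply (P3) to $\mu_{j_i}$ in each block indexed by $L_i$. The union $G$ of the resulting sets is in $\HH_\omega$, and $\mu_{j_i}(G)>\epsilon/2$ for all $i$. This is a contradiction.

\smallskip
For $t\in2^{<\omega}$ let $E^t=\bigcup\{E_n:t\subseteq t_n\}$. Pass to a subsequence along which $\lim_j\mu_j(E^t)$ exists for every $t$. The set $E^t$ is the disjoint union of $E^{t0}$, $E^{t1}$ and one block. So there is a Borel probability measure $\nu$ on $2^\omega$ with $\nu(\{z:t\subseteq z\})=\lim_j\mu_j(E^t)$.

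The set $Z'=\{z:I_j\in\HH_{N_z}\text{ for all }j\}$ is Borel and contains $Z$. For each $j$, the tails of the series $\sum_{n\in N_z}\varphi_n(I_j)$ decrease to zero on $Z'$. So there is a finite set $F_j$ such that
\begin{equation}\label{tail}
\sum_{n\in N_z}\varphi_n(I_j\setminus F_j)\le2^{-j}
\end{equation}
for all $z\in Z'$ outside a Borel set of $\nu$-measure at most $2^{-j-3}$. Choose a compact $C\subseteq2^\omega$ that avoids all these exceptional sets and has $\nu(C)>1/2$.

Let $O_i=\bigcup_{z\in C}E^{z\restriction i}$. Since $\lim_j\mu_j(O_i)\ge\nu(C)$, we can choose $j_0<j_1<\cdots$ with $\mu_{j_i}(O_i)>1/2$. Put
$$A=\bigcup_i\big(O_i\cap(I_{j_i}\setminus F_{j_i})\big).$$
By the claim, $\liminf_i\mu_{j_i}(A)\ge1/2$. On the other hand, let $z\in Z$. If $z\in C$, then $A\in\HH_{N_z}$ by \eqref{tail}. If $z\notin C$, then $O_i$ misses $E(N_z)$ for all large $i$, so finitely many $I_j$ cover $A\cap E(N_z)$, and again $A\in\HH_{N_z}$. Thus $A\in\G_Z$, a contradiction.

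(2) Let $z\in Z$. The restriction of $\G_Z$ to $E(N_z)$ is a proper Borel ideal. By Lemma \ref{null} and Theorem \ref{local}, there is a $\G_Z$-positive $P\subseteq E(N_z)$ with $\G_Z|_P\preceq\G_W$. Let $g$ be the associated map. By Lemma \ref{basic}(2), $\dom g\notin\HH_{N_w}$ for some $w\in W$, while $g^{-1}[B]\in\HH_{N_w}$ for all $B\in\HH_\omega$. Lemma \ref{blocks} gives $\dom g\setminus E(N_z)\in\HH_{N_w}$. Therefore $E(N_z)\notin\HH_{N_w}$. So $N_z\cap N_w$ is infinite, and $z=w\in W$.
\end{proof}

\begin{corollary}\label{count}
There are $2^{\mathfrak c}$ Grothendieck spaces $c_{0,\I}$ none of which is isomorphic to a complemented subspace of another. There are $\mathfrak c$ such spaces with $\I$ an $F_\sigma$ $P$-ideal.
\end{corollary}

\begin{proof}
For the first family use the pairwise $\subseteq$-incomparable sets
$$Z=\{0^\frown y:y\in Y\}\cup\{1^\frown y:y\in2^\omega\setminus Y\},\qquad Y\subseteq2^\omega.$$
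For the second let $Z$ be a singleton.
\end{proof}

Neither number can be increased, since they equal the number of all ideals and of all analytic ideals, respectively.

\section{Analytic ideals}

For definable ideals we can dispense with reproducibility, at the price of a finite power.

\begin{theorem}\label{Pideal}
Let $\I$ be an analytic $P$-ideal and $\J$ an analytic ideal. Then $c_{0,\J}\cemb(c_{0,\I})^m$ for some $m$ if and only if $\J\preceq m\I$ for some $m$.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{basic}. For the other, replace $\I$ by $m\I$ and take $S:c_{0,\J}\to c_{0,\I}$ and $T:c_{0,\I}\to c_{0,\J}$ with $TS$ the identity. Represent the coordinates of $T$ by measures $\tau_n$, and let $\tau_n'(B)=\lim_q|\tau_n|(B\setminus q)$. Since $\I$ is a $P$-ideal, there is a single $A\in\I$ with $\tau'_n(A)=\sup_{I\in\I}\tau_n'(I)$ for all $n$. Take $A$ empty if $\I=\FIN$, and infinite otherwise.

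Let $T_0x=T(\chi_Ax)$ and $T_1=T-T_0$. We have $\tau_n'(I\setminus A)=0$ for $I\in\I$, so
$$(T_1x)(n)=\sum_{k\notin A}\tau_n(\{k\})x_k\qquad(x\in c_{0,\I}).$$
Put $D=\{n:|(T_0Se_n)(n)|\ge1/2\}$. Outside $D$ we have $|(T_1Se_n)(n)|\ge1/2$. The second part of Theorem \ref{local}, applied to $\J|_{\omega\setminus D}$, gives $\J|_{\omega\setminus D}\preceq r\I$ for some $r$.

Suppose $D$ is nonempty, so that $A$ is infinite. The operator $T_0S$ factors through $\ell_\infty(A)=c_{0,\mathcal P(A)}$. By Theorem \ref{local} there is a free measure on $D$ whose null sets are finite unions of sets $P$ with $\J|_P\preceq\mathcal P(A)$. Such sets $P$ lie in $\J$ by Lemma \ref{basic}(2). As $\J|_D$ is analytic, Lemma \ref{null} gives $D\in\J$. Hence $\J|_D=\mathcal P(D)\preceq\mathcal P(A)\preceq\I$, and $\J\preceq(r+1)\I$.
\end{proof}

For ideals isomorphic to their doubles we obtain an isomorphic classification.

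\begin{corollary}
Let $\I$ and $\J$ be both reproducible or both analytic $P$-ideals, with $\I\cong2\I$ and $\J\cong2\J$. Then $c_{0,\I}\simeq c_{0,\J}$ if and only if $\I\preceq\J$ and $\J\preceq\I$.
\end{corollary}

\begin{proof}
Necessity follows from Theorems \ref{main} and \ref{Pideal}. Conversely, the two spaces are isomorphic to their squares and complemented in each other, so Pe\l czy\'nski's decomposition method applies.
\end{proof}

Shelah \cite{Sh} proved that if ZFC is consistent, then so is ZFC together with the hypothesis of the next theorem.

\begin{theorem}\label{consistent}
Assume that every set of reals definable from real and ordinal parameters has the Baire property. Then the equivalence in Theorem \ref{Pideal} holds for all ideals $\I,\J$ so definable, in particular for all analytic ideals.
\end{theorem}

\begin{proof}
Suppose that $c_{0,\J}$ is complemented in a power of $c_{0,\I}$. By Theorem \ref{local}, the family $\{X:\J|_X\preceq m\I\text{ for some }m\}$ contains the null sets of a free measure. It is an ideal, and it is definable from real and ordinal parameters. By Lemma \ref{null} it contains $\omega$.
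\end{proof}

We finish with the limits of these results. First, the power cannot be dropped from Theorem \ref{Pideal}, nor can reproducibility be dropped from Theorem \ref{main}.

\begin{proposition}\label{power}
There is an analytic $P$-ideal $\LL$ such that $c_{0,\LL\oplus\FIN}\simeq c_{0,\LL}$ but $\LL\oplus\FIN\not\preceq\LL$.
\end{proposition}

\begin{proof}
Divide $\omega$ into consecutive intervals $Q_n$ with $|Q_n|=d_n^{\,n+1}$, where $d_n=2+\sum_{l<n}|Q_l|$. Let
$$\psi_n(A)=\frac{\log(1+|A\cap Q_n|)}{\log|Q_n|},\qquad\LL=\{A:\psi_n(A)\to0\}.$$
This is a proper tall analytic $P$-ideal. The uniform measures on the $Q_n$ witness $\FIN\preceq\LL$. So $c_0\cemb c_{0,\LL}$, and hence $c_{0,\LL}\simeq c_{0,\LL}\oplus c_0$.

Suppose $\LL\oplus\FIN\preceq\LL$, and let $g$ be the part of the associated map with values in the first summand. Then $B\in\LL\iff g^{-1}[B]\in\LL$, and $\omega\setminus\dom g\notin\LL$. Split $\dom g$ into the sets $U,V,Y$ of points sent to a later, an earlier, and the same interval.

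Since $\psi_n(g[U])\le1/(n+1)$, we have $U\in\LL$. Next, fewer than $d_n$ fibers of $g$ cover $V\cap Q_n$, so there is $b_n$ with $\psi_n(g^{-1}\{b_n\})\ge\psi_n(V)-1/(n+1)$. Suppose $\psi_n(V)>\epsilon>0$ for infinitely many $n$. By tallness some $B\in\LL$ contains $b_n$ for infinitely many of these $n$, and then $g^{-1}[B]\notin\LL$, which is impossible. So $V\in\LL$.

The preimage of $\omega\setminus g[Y]$ lies in $U\cup V$, so $\omega\setminus g[Y]\in\LL$. But $|Q_n\setminus Y|\le|Q_n\setminus g[Y]|$ for all $n$. Hence $\omega\setminus Y\in\LL$, contradicting $\omega\setminus\dom g\notin\LL$.
\end{proof}

Second, even with powers, it is not enough that one of the two ideals be analytic.

\begin{proposition}\label{nondef}
There are ideals $\I,\J$ with $c_{0,\J}\cemb c_{0,\I}$ and $\J\not\preceq m\I$ for all $m$. Either one of the two can be taken analytic.
\end{proposition}

\begin{proof}
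For an example with $\I$ analytic, let $\I=\mathcal Z$ and let $\J$ be maximal. Then $c_{0,\J}\cemb\ell_\infty\cemb c_{0,\mathcal Z}$, while $\J\preceq m\mathcal Z$ would make $\J$ Borel.

We now build an example with $\J$ analytic. Let $C_n=\{n\}\times\omega$. Let $\Gamma$ be the standard Borel space of finite tuples $(g_i)_{i<m}$ of partial functions from $\omega^2$ to $\omega^2$ such that each $C_n$ has a point fixed by no $g_i$. Fix a Borel surjection $z\mapsto(g_i^z)_{i<m_z}$ of $2^\omega$ onto $\Gamma$.

Given $z$, take the first such point in each $C_n$ with $n\in N_z$. Join two of these points if some $g_i^z$ sends one to the other. Every infinite set of vertices has a member with infinitely many non-neighbors in that set; otherwise some vertex would be sent to $m_z+1$ different points. Repeatedly choosing the first such member and passing to its non-neighbors, we obtain an infinite set $D_z$, Borel in $z$, with
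$$g_i^z[D_z]\cap D_z=\varnothing\qquad(i<m_z).$$
The sets $C_n$ and $D_z$ form an AD family $\mathcal A$. Let $\K_z$ be the copy of $\HH_\omega|_{E(N_z)}$ on $D_z$ under the bijection that respects fixed enumerations of $E$ and $\omega^2$. It is a tall $P$-ideal. Let $\J$ be generated by the sets $C_n$ and all the $\K_z$. Then $\J$ is analytic and $\J|_{D_z}=\K_z$.

Choose free ultrafilters $\mathcal U_n\ni C_n$. Each member of $\J$ lies in only finitely many of them, so $(C_n),(\delta_{\mathcal U_n})$ witness $\FIN\preceq\J$. The kernel of the corresponding projection is $c_{0,\I_0}$, where $\I_0=\J\setminus\bigcup_n\mathcal U_n$. Hence $c_{0,\J}\simeq c_{0,\I}$ for $\I=\I_0\oplus\FIN$.

Suppose $\J\preceq m\I$. The associated map yields partial functions $g_0,\dots,g_{m-1}$ and $g$ such that
\begin{equation}\label{red}
B\in\J\iff g^{-1}[B]\text{ is finite and }g_i^{-1}[B]\in\I_0\text{ for all }i<m.
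\end{equation}
Since $g_i^{-1}[C_n]\notin\mathcal U_n$, the tuple $(g_i)$ is in $\Gamma$; say it is the one attached to $z$. As $\K_z$ is tall, $g^{-1}[D_z]$ is finite. Put $X_i=g_i^{-1}[D_z]$.

\smallskip
\textbf{Claim.} $X_i\in\J$.

The set $X_i$ misses $D_z$. For $w\ne z$, Lemma \ref{blocks} applied to $g_i|_{X_i\cap D_w}$ gives $X_i\cap D_w\in\K_w$, because $N_z\cap N_w$ is finite. So it suffices to cover $X_i$ by finitely many members of $\mathcal A$.

If this is impossible, there are infinite sets $Y_l\subseteq X_i$, $l\in\omega$, such that each member of $\J$ has finite intersection with $Y_l$ for almost all $l$. Indeed, take infinite traces on $X_i$ of distinct members of $\mathcal A$ if there are infinitely many. Otherwise let every $Y_l$ be what remains of $X_i$ after removing those traces.

Now there is $B\in\K_z$ such that $g_i^{-1}[B]\cap Y_l$ is infinite for infinitely many $l$. If infinitely many $g_i[Y_l]$ are infinite, this holds because $\K_z$ is a tall $P$-ideal. If not, for almost all $l$ pick $b_l$ with infinitely many preimages in $Y_l$, and use tallness to find $B$ containing $b_l$ for infinitely many $l$. This contradicts $g_i^{-1}[B]\in\J$ and proves the claim.

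\smallskip
By the claim, there are only finitely many pairs $(i,n)$ with $X_i\in\mathcal U_n$. By the claim and \eqref{red}, each positive $B\subseteq D_z$ satisfies $g_i^{-1}[B]\in\mathcal U_n$ for one of these pairs. This is impossible, since $\K_z$ has infinitely many disjoint positive sets.
\end{proof}

\section{Open Questions}

Two points remain undecided.
\begin{enumerate}
\item Does the equivalence in Theorem \ref{Pideal} hold in ZFC for all pairs of analytic ideals?
\item If $\I$ and $\J$ are analytic, $\I\preceq\J$ and $\J\preceq\I$, must $c_{0,\I}$ and $c_{0,\J}$ be isomorphic?
\end{enumerate}

\end{document}
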